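\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dlog}{\mathrm{d}\log}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Maximal cuts and canonical equations of a\\ non-polylogarithmic Feynman Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We exhibit a two-loop Feynman Integral that satisfies a closed canonical $\dlog$ system, exactly in $\eps$, and prove that it cannot be expressed through Goncharov Polylogarithms with algebraic arguments. All maximal cuts of its family are polylogarithmic functions and obey canonical equations, but the family has no canonical form. This disproves the maximal-cut criterion conjectured by Frellesvig and Papadopoulos. No transcendence conjecture is used.
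\end{abstract}

\section{Introduction}
\label{sIntro}

Thirty-five years after their introduction~\cite{DE}, differential equations (DE) remain the main tool for computing multi-loop Feynman Integrals (FI). Integration by parts~\cite{IBP} reduces a family of FI to finitely many Master Integrals (MI), and in many cases their DE can be brought to the canonical form of Henn~\cite{Henn},
\begin{equation}
\dd\vec f=\eps\sum_j A_j\,\dlog w_j\;\vec f ,\qquad d=4-2\eps ,
\label{canonical}
\end{equation}
with constant matrices $A_j$ and algebraic letters $w_j$. In this paper \emph{canonical} always refers to Eq.~(\ref{canonical}), and changes of basis are algebraic in the kinematics and rational in $\eps$. If the letters are rational in suitable variables, each order of the solution is given by Goncharov Polylogarithms (GPs)~\cite{Goncharov}. Two questions then arise. Can the existence of a canonical form be read off from the maximal cuts? And does a canonical DE lead to GPs when its letters cannot be rationalised?

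Maximal cuts solve the homogeneous part of the DE~\cite{Primo}. Frellesvig and Papadopoulos~\cite{FP} defined cuts in $d$ dimensions as residues in the Baikov representation~\cite{Baikov} and showed that they obey the same DE as the uncut integrals. They conjectured that maximal cuts give a necessary and sufficient condition for an expression in GPs and, when computed for all members of a family, for the existence of a canonical form. Such cuts have since been studied extensively~\cite{cuts}. They are the starting point of current algorithms for $\eps$-factorised DE, which allow more general kernels than $\dlog$ forms~\cite{epsform}.

On the second question, the evidence from FI has been positive. At one loop all Laurent coefficients are GPs~\cite{oneloop}. Two-loop integrals with non-rationalisable roots in Drell--Yan and Bhabha scattering were also found to be GPs at the orders computed~\cite{HMS,DST}. Brown and Duhr~\cite{BD} showed that this should not be expected in general. They constructed double iterated integrals of $\dlog$ forms whose motivic versions are algebraically independent of motivic GPs, and pointed out that FI with canonical DE might behave in the same way. Their examples are numbers, not derived from a Feynman graph, and the conclusion for their values assumes the period conjecture. The review~\cite{SAGEX} records that all known canonical systems of FI could still be evaluated in GPs, and we know of no later counterexample. Arguments based on the eigenvalues of the monodromy, as in ref.~\cite{MS}, exclude all $\dlog$ iterated integrals at once and so cannot decide the question.

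We answer both questions in the negative with one two-loop family, which depends on one kinematic variable.
\begin{itemize}
\item[(i)] One member of the family satisfies a closed canonical system together with ten integrals from its subsectors. Its coefficients of weight $4,5,6,\ldots$ are algebraically independent over all GPs with algebraic arguments.
\item[(ii)] In every sector the maximal cuts obey canonical DE and are polylogarithmic to all orders in $\eps$, but the family has no canonical form. Moreover, there are two closed systems of FI with identical maximal cuts, of which one is canonical and polylogarithmic and the other is neither.
\end{itemize}
In Section~\ref{sFamily} we define the family and in Section~\ref{sDE} we give its DE. In Section~\ref{sTest} we construct an operator that annihilates all GPs. We use it in Section~\ref{sClass} to prove (i), and we prove (ii) in Section~\ref{sCut}. Appendix~\ref{appDE} contains the derivation of the DE. Appendix~\ref{appFour} gives a second example: a convergent scalar integral in exactly four dimensions, which is a $\dlog$ iterated integral of weight three and is not polylogarithmic.

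\section{The bubble-box family}
\label{sFamily}

Consider a box in which one side is replaced by a massive bubble,
\begin{equation}
F_{\alpha_1\ldots\alpha_6}=\frac1{\mathcal N}\int\frac{\dd^dk}{i\pi^{d/2}}\frac{\dd^dl}{i\pi^{d/2}}\,
\frac{1}{D_1^{\alpha_1}\cdots D_6^{\alpha_6}},\qquad
\mathcal N=\frac{4^\eps\sqrt\pi\,\Gamma(1+\eps)}{\Gamma(\frac12-\eps)},
\end{equation}
with
\begin{align}
D_1&=m^2-l^2, & D_2&=m^2-(l-k)^2, & D_3&=M^2-(k+p_+)^2,\nonumber\\
D_4&=M^2-(k+p_-)^2, & D_5&=-(k+q)^2, & D_6&=2m^2-k^2 .
\end{align}
The graph has the five propagators $D_1,\ldots,D_5$. The remaining Baikov variables are $D_6$ and the products of $l$ with the external momenta, and they occur only in numerators. We write $\bar1$ for the index $-1$. The kinematics is
\begin{equation}
p_\pm^2=M^2,\qquad q^2=2m^2,\qquad (p_\pm-q)^2=M^2-2m^2,\qquad (p_+-p_-)^2=4(M^2-\nu).
\label{line}
\end{equation}
We set $2m^2=1$, fix any number $0<\nu<1$, and let $M$ vary. Then Eq.~(\ref{line}) is a straight line in the space of invariants. We will need the roots
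\begin{equation}
\beta=\sqrt{1-M^2},\qquad x=\sqrt{M^2-\nu},\qquad \beta_0=\sqrt{1-\nu}.
\end{equation}
The points $(M,\beta,x)$ form a curve $\mathcal E$ of genus one. We work in the interval $\nu<M^2<1$, where the integrals are defined by Feynman parameters with a positive second Symanzik polynomial. All conclusions extend by analytic continuation, in particular to $0<M^2<\nu$, where the momenta can be chosen real in Minkowski space.

The invariants~(\ref{line}) are reproduced by
\begin{equation}
p_\pm=p\pm x\,n,\qquad p^2=\nu,\qquad q^2=p\cdot q=n^2=1,\qquad n\cdot p=n\cdot q=0 .
\end{equation}
The vectors $p,q,n$ are linearly independent and do not depend on $M$. The variable enters the integrand only through
\begin{equation}
D_{3,4}=D\mp2x\,k\cdot n,\qquad D=-k^2-2k\cdot p .
\label{pencil}
\end{equation}
We merge these two propagators with a Feynman parameter, a device used to reduce FI to simpler ones in refs.~\cite{merge}:
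\begin{equation}
\frac1{D_3D_4}=\frac1{2x}\int_{-x}^{x}\frac{\dd\xi}{(D-2\xi\,k\cdot n)^2}.
\end{equation}
After the loop integrations the integrand is even in $\xi$ and independent of $x$. Therefore
\begin{equation}
\frac{\dd}{\dd x}\big(x\,F_{21111\alpha}\big)=F_{21201\alpha}.
\label{endpoint}
\end{equation}

For the $l$ integration we introduce
\begin{equation}
\av{Y}=\int_2^\infty\dd s\,\rho(s)\,Y(s),\qquad \rho(s)=s^{-1/2}(s-2)^{-1/2-\eps},\qquad\sigma=s-1 .
\end{equation}
The bubble with one dot has the dispersive representation
\begin{equation}
\Pi(k^2)\equiv\int\frac{\dd^dl}{i\pi^{d/2}}\frac1{D_1^2D_2}
=\int_0^1\frac{\Gamma(1+\eps)\,y\,\dd y}{[m^2-y(1-y)k^2]^{1+\eps}}
=\frac{\mathcal N}{\Gamma(1+\eps)}\Big\langle\frac1{s-k^2}\Big\rangle .
\label{dispersive}
\end{equation}
Indeed, in both expressions the coefficient of $(k^2)^j$ is $2^{\eps-j-1}\sqrt\pi\,\Gamma(1+\eps+j)/\Gamma(j+\frac32)$.

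\section{Finding a canonical system}
\label{sDE}

Define the eleven integrals
\begin{align}
f_1&=2\eps^3\beta_0\,x\,F_{21111\bar1}, &
f_2&=\tfrac12\eps^2M\,F_{221010}+f_5, &
f_3&=\eps^2\beta M\,F_{212010},\nonumber\\
f_4&=\eps^3\beta\,F_{211010}, &
f_5&=\eps^2M\big(F_{212000}+\tfrac12F_{221000}\big), &
f_6&=\eps^2M^2F_{212000},\nonumber\\
f_7&=\eps^2\beta^2F_{202010}, &
f_8&=\eps^2F_{202000}, &
f_9&=\eps^2F_{220000},\nonumber\\
f_{10}&=\tfrac12\eps^2F_{220010}, &
f_{11}&=\eps\,F_{320010}.
\label{basis}
\end{align}
They have Taylor expansions $f_j=\sum_{n\ge0}\eps^nf_j^{(n)}$, and we call $n$ the weight. We introduce the letters
\begin{equation}
g=\frac{\beta_0M+x}{\beta_0M-x},\qquad h=\frac{\beta_0+x}{\beta_0-x},\qquad \ell=\frac{1-\beta}{1+\beta},
\end{equation}
and the forms
\begin{align}
\omega_1&=\frac{\dd M}{\beta M}=\frac12\,\dlog\ell, &
\omega_2&=\frac{\dd M}{\beta^2}=\frac12\,\dlog\frac{1+M}{1-M},\nonumber\\
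\omega_3&=\frac{\dd M}{2M^2-1}=\frac1{\sqrt8}\,\dlog\frac{\sqrt2M-1}{\sqrt2M+1}, &
\omega_4&=\frac{\dd\beta}{2M^2-1}=\frac1{\sqrt8}\,\dlog\frac{1+\sqrt2\beta}{1-\sqrt2\beta},\nonumber\\
\omega_5&=\frac{\dd\beta}{M(2M^2-1)}=\frac12\,\dlog\frac{M+\beta}{M-\beta}, &
\omega_6&=\frac{\dd\beta}{M}=-i\,\dlog(M+i\beta).
\end{align}
With $\hat f=6f_6+f_8-f_9$, the calculation of Appendix~\ref{appDE} gives, exactly in $\eps$,
\begin{align}
\dd f_1&=\eps\big[f_2\,\dlog g-(f_6+f_{10})\,\dlog h\big],\nonumber\\
\dd f_2&=\eps\Big[\tfrac32f_2\,\dlog\frac{1-M^2}{M^2}+f_3\,\omega_1+(3f_6+f_7+3f_{10})\,\omega_2\Big],\nonumber\\
\dd f_3&=\eps\Big[f_3\,\dlog\frac{\beta^5}{M^3}+f_2\,\omega_1+6f_4\,\omega_2-4f_5\,\omega_4+\hat f\,\omega_5+(f_{11}-3f_{10})\,\omega_6\Big],\nonumber\\
\dd f_4&=-\eps\big[f_3\,\omega_2+f_6\,\omega_1\big],\nonumber\\
\dd f_5&=\eps\Big[f_5\,\dlog\frac{2M^2-1}{M^2}-\hat f\,\omega_3\Big],\label{system}\\
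\dd f_6&=\eps\big[2f_6\,\dlog M+4f_5\,\omega_3-\tfrac12\hat f\,\dlog(2M^2-1)\big],\nonumber\\
\dd f_7&=2\eps\big[f_7\,\dlog\beta-f_8\,\dlog M\big],\nonumber\\
\dd f_8&=-2\eps\,f_8\,\dlog M,\qquad \dd f_9=\dd f_{10}=\dd f_{11}=0 .\nonumber
\end{align}
This is a closed canonical system.

All letters other than $g$ and $h$ are rational functions of $M+i\beta$, since $(M+i\beta)(M-i\beta)=1$. Hence $f_2,\ldots,f_{11}$ are given by GPs to all orders. The only boundary information we will use is
\begin{equation}
f_3^{(0)}=f_3^{(1)}=0,\qquad f_3^{(2)}>0 .
\label{positive}
\end{equation}
This holds because $F_{212010}$ converges near $\eps=0$ and has a positive parametric integrand.

For the integral without the numerator, Eq.~(\ref{endpoint}) gives
\begin{equation}
f_0\equiv\eps^3x\,F_{211110},\qquad \dd f_0=\eps\,f_3\,\omega_0,\qquad \omega_0=\frac{\dd M}{\beta x}.
\label{fzero}
\end{equation}
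Here $\omega_0$ is the holomorphic differential of $\mathcal E$.

\section{Testing for polylogarithms}
\label{sTest}

We call a function of one variable \emph{polylogarithmic} if it is a polynomial in GPs, on any branches, whose arguments and coefficients are algebraic functions of that variable. Arbitrary complex constants and algebraic functions of any degree are allowed. These functions form a ring $\mathcal P$. If all iterated integrals of $\dlog$ forms of algebraic functions are admitted in place of GPs, we obtain a ring $\mathcal L$. Our aim is to distinguish the two.

A given relation involves only finitely many algebraic functions. Let $\mathcal C$ be a compact Riemann surface on which they are all meromorphic, and let $K$ be its function field. We may enlarge this finite collection whenever necessary. Choose $w_1,\ldots,w_r\in K$, multiplicatively independent modulo constants, such that the $\dlog w_j$ span all $\dlog$ forms that occur. Multiplicative independence means that the divisors are linearly independent. It follows that
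\begin{equation}
\text{a complex linear combination of $\dlog$ forms with no residues is zero.}
\label{residues}
\end{equation}

Fix a base point in a small disc free of singularities. We write $[\eta_1|\cdots|\eta_n]$ for the iterated integral in which $\eta_n$ is integrated last. We use Theorem~1 of ref.~\cite{DDMS} in the following form: \emph{if no non-trivial constant linear combination of a set of meromorphic forms is the differential of an element of $K$, then the iterated integrals of all words in these forms are linearly independent over $K$.} By Eq.~(\ref{residues}) this applies to the $\dlog w_j$.

We can therefore define $K$-linear operators $\partial_j$ that remove the last entry of a word if it is $\dlog w_j$ and give zero otherwise. They are derivations, because iterated integrals multiply by the shuffle product. If $\dd F=\sum_jF_j\,\dlog w_j$, and the $F_j$ are combinations of words with constant coefficients, then $\partial_jF=F_j$.

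By a \emph{bracket} we mean an antisymmetric map $K^*\times K^*\to\mathbb Q$ with
\begin{equation}
\{u_1u_2,v\}=\{u_1,v\}+\{u_2,v\},\qquad \{c,v\}=0\quad(c\in\mathbb C^*),\qquad \{u,1-u\}=0 .
\end{equation}
This is a linear functional on the Milnor group $K_2(K)$ that ignores constants. For distinct constants $a,b$ we have $\{y-a,y-b\}=\{\frac{y-a}{b-a},\frac{b-y}{b-a}\}=0$. Consequently
\begin{equation}
\{u,v\}=0\quad\text{if $u$ and $v$ are rational functions of a single $y\in K$.}
\label{rational}
\end{equation}
To each bracket we attach the operator
\begin{equation}
\kappa=\sum_{i<j}\{w_i,w_j\}\,[\partial_i,\partial_j],\qquad
\kappa\,[\cdots|\dlog u|\dlog v]=\{u,v\}\,[\cdots].
\label{kappa}
\end{equation}
It is a sum of commutators of derivations, so it is a derivation.

We now show that $\kappa$ annihilates GPs. Write $G(a_n,\ldots,a_1;z)=I(a_0;a_1,\ldots,a_n;a_{n+1})$ with $a_0=0$ and $a_{n+1}=z$. Let $(ab)$ stand for $a-b$, or for $1$ if $a-b$ vanishes identically. Signs do not matter in what follows. Goncharov's differential formula~\cite{Goncharov} is
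\begin{equation}
\dd I(a_0;a_1,\ldots,a_n;a_{n+1})=\sum_{i=1}^nI(a_0;a_1,\ldots,\widehat{a_i},\ldots,a_n;a_{n+1})\;
\dlog\frac{(a_ia_{i+1})}{(a_{i-1}a_i)} .
\label{goncharov}
\end{equation}
It includes coinciding arguments when divergent integrals are shuffle-regularised; see also ref.~\cite{Panzer}. It shows that $\mathcal P\subset\mathcal L$ and that each $\partial_j$ preserves $\mathcal P$.

To compute $\kappa I$ we apply Eq.~(\ref{goncharov}) twice. Two non-adjacent arguments can be removed in either order. The two orders give the same pair of letters, interchanged, so their contributions cancel. For adjacent arguments $b,c$ with neighbours $a,e$, the two orders give the coefficient
\begin{equation}
\Big\{\frac{(ce)}{(ac)},\frac{(bc)}{(ab)}\Big\}+\Big\{\frac{(be)}{(ab)},\frac{(ce)}{(bc)}\Big\}
=\tau(a,b,c)-\tau(b,c,e),
\end{equation}
where
\begin{equation}
\tau(a,b,c)=\{(ab),(bc)\}+\{(bc),(ac)\}+\{(ac),(ab)\}.
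\end{equation}
If two of its arguments coincide, $\tau$ vanishes term by term. Otherwise $\tau=\{u,1-u\}=0$ with $u=(a-b)/(a-c)$. Since $\kappa$ is a $K$-linear derivation, we conclude that
\begin{equation}
\kappa\,\mathcal P=0\quad\text{for every bracket.}
\label{test}
\end{equation}

It remains to construct non-zero brackets. We use the regulator of Bloch~\cite{Bloch}, which is also the type of obstruction found in ref.~\cite{BD}. The way we show that it does not vanish is borrowed from the theory of Mahler measures~\cite{Mahler}. Suppose that $u,v\in K^*$ satisfy two conditions:
\begin{itemize}
\item[(a)] $|v|=1$ at the zeros and poles of $u$, and $|u|=1$ at the zeros and poles of $v$;
\item[(b)] there is a closed piecewise analytic path $\Gamma$ on which $|u|<1$, $|v|=1$, and $\arg v$ is strictly monotonic.
\end{itemize}
\emph{Then there is a bracket with $\{u,v\}=1$.} Both conditions survive on any finite cover of $\mathcal C$, since a multiple of $\Gamma$ lifts to a closed path. The conclusion thus holds however $K$ is enlarged.

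Assume that no such bracket exists. By linear algebra there is then a finite relation in $\Lambda^2(K^*\otimes\mathbb Q)$,
\begin{equation}
u\wedge v=\sum_in_i\;u_i\wedge(1-u_i)+\sum_jm_j\;c_j\wedge v_j,\qquad n_i,m_j\in\mathbb Q,\quad c_j\in\mathbb C^* .
\end{equation}
We apply to it the map $u\wedge v\mapsto\eta(u,v)=\log|u|\,\dd\arg v-\log|v|\,\dd\arg u$. The Bloch--Wigner function $\mathcal D(z)=\mathrm{Im}\,\mathrm{Li}_2(z)+\log|z|\arg(1-z)$ is single-valued and continuous on the Riemann sphere, and $\dd\mathcal D(z)=\eta(z,1-z)$. Hence
\begin{equation}
\eta(u,v)=\dd\sum_in_i\,\mathcal D(u_i)+\mathrm{Im}\,\omega,\qquad \omega=\sum_jm_j\log|c_j|\;\dlog v_j .
\end{equation}
Integrate over a shrinking circle around any point of $\mathcal C$. By (a) the left side tends to zero. The residues of $\omega$ are real, so they all vanish, and $\omega=0$ by Eq.~(\ref{residues}). Thus $\eta(u,v)$ has a continuous single-valued primitive, and its integral over $\Gamma$ is zero. By continuity this remains true if $\Gamma$ passes through zeros of $u$. But by (b) the integral equals $\oint_\Gamma\log|u|\,\dd\arg v$, whose integrand has a fixed sign. This contradiction proves the claim.

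\section{The function class of the bubble-box}
\label{sClass}

We apply the test to $f_1$. Its last two letters can be read from the rows for $f_1$, $f_2$ and $f_6$ in Eq.~(\ref{system}). Apart from $\ell$, every letter in these rows is rational in $M$ and $x$. It is then a rational function of $M+x$, because $(M+x)(M-x)=\nu$. By Eq.~(\ref{rational}) a single term survives,
\begin{equation}
\kappa f_1^{(n)}=\tfrac12\,\{\ell,g\}\;f_3^{(n-2)} .
\label{kappaf}
\end{equation}

The pair $(u,v)=(\ell,g)$ satisfies conditions (a) and (b) on $\mathcal E$. The zeros and poles of $\ell$ lie at $M=0$, where $g=-1$. Since $\beta_0^2M^2-x^2=\nu\beta^2$, those of $g$ lie at $\beta=0$, where $\ell=1$. For $\Gamma$ we take
\begin{equation}
M=\sqrt\nu\cos\varphi,\qquad x=i\sqrt\nu\sin\varphi,\qquad\beta=\sqrt{1-\nu\cos^2\varphi},\qquad0\le\varphi\le2\pi .
\end{equation}
On this path $0\le\ell<1$ and $|g|=1$, while $\arg g=2\arg(\beta_0\cos\varphi+i\sin\varphi)$ increases strictly. We may therefore choose $\{\ell,g\}=1$. Eqs.~(\ref{positive}), (\ref{test}) and (\ref{kappaf}) now show that $f_1^{(4)}$ is not polylogarithmic.

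For the higher orders we use the row for $f_3$. The form $\dlog(\beta^5/M^3)$ is invariant under both $M\to-M$ and $\beta\to-\beta$, and every other form in that row is odd under at least one of them. So it is not in the span of the others, and there is a constant linear combination $\partial$ of the $\partial_j$ with
\begin{equation}
\partial f_3^{(n)}=f_3^{(n-1)} .
\end{equation}
Define derivations $\kappa_0=\kappa$ and $\kappa_{j+1}=[\partial,\kappa_j]$. They annihilate $\mathcal P$, because $\partial$ preserves it. The first row of Eq.~(\ref{system}) shows that $\partial f_1^{(n)}\in\mathcal P$. By induction on $j$,
\begin{equation}
\kappa_jf_1^{(n)}=\tfrac12\,f_3^{(n-2-j)} .
\end{equation}
By Eq.~(\ref{positive}), $\kappa_{N-4}$ annihilates $f_1^{(n)}$ for $n<N$ and maps $f_1^{(N)}$ to $\frac12f_3^{(2)}\neq0$.

Suppose that $R(f_1^{(4)},\ldots,f_1^{(N)})=0$ for a non-zero polynomial $R$ with coefficients in $\mathcal P$. Take $N$ minimal, and then $R$ of minimal degree in its last argument. This degree is positive. Applying $\kappa_{N-4}$ shows that the derivative of $R$ with respect to its last argument also vanishes on these functions, which contradicts minimality. We have proved result (i):

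\medskip\noindent
\emph{For every $0<\nu<1$, the integral $f_1$ belongs to the closed canonical system~(\ref{system}), and the functions $f_1^{(4)},f_1^{(5)},\ldots$ of $M$ are algebraically independent over $\mathcal P$.}
\medskip

In particular, no algebraic change of variable and no ansatz of GPs with algebraic arguments can reproduce any of them. The failure is present at weight four, the weight normally required of two-loop integrals. The normalisation $\mathcal N$ plays no role, since $\mathcal N\vec f$ also satisfies Eqs.~(\ref{system}) and (\ref{positive}).

\section{Cutting the bubble-box}
\label{sCut}

We now compute the maximal cuts in all sectors, for arbitrary indices and numerators. As in ref.~\cite{FP}, we use the loop-by-loop Baikov representation, take residues in the propagators, and integrate the remaining variable between branch points, with analytic continuation in $d$.

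If lines 1 and 2 are both cut, the $l$ loop gives $\rho(s)$ with $s=k^2$. This is multiplied by a polynomial in the other scalar products of $k$, whose coefficients are rational in $s$ with poles only at $s=0,2$. If only one of the two lines is present, the $l$ loop is a tadpole times a polynomial. If neither is present it is scaleless. With $E$ external momenta of Gram determinant $G$, the $k$ loop supplies the factor $G^{-1/2}(k_\perp^2)^{(d-E-2)/2}$.

\paragraph{Sectors with both or neither of lines 3 and 4.}
In the variables $k^2,k\cdot p,k\cdot q,k\cdot n$ the measure does not depend on $M$. By Eq.~(\ref{pencil}), the residues at $D_3=D_4=0$ are taken on the fixed locus $D=k\cdot n=0$. The Jacobian, the derivatives due to dots, and the numerators produce only integer powers of $x$. Every such cut is thus a Laurent polynomial in $x$ with coefficients independent of $M$, and the homogeneous DE is trivial in a suitable basis. For example,
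\begin{equation}
x\,F_{21111\alpha}\big|_{\rm cut}\;\propto\;\int\dd s\,\rho(s)\,\sigma^{-\alpha}\,(1-\beta_0^2\sigma^2)^{-1/2-\eps}.
\label{topcut}
\end{equation}
So the maximal cuts of $f_0$ and $f_1$ are constants, to all orders in $\eps$.

\paragraph{Sectors with exactly one of lines 3 and 4.}
By symmetry we take line 3. With a single bubble line, the non-zero cuts are rational multiples of $M^{-2\eps}$ or $\beta^{2\eps}$. Two sectors remain, with lines $1235$ and $123$. Up to rational factors, their $k$ loops give respectively
\begin{equation}
T=\beta^{-1+2\eps}\Delta^{-\eps},\quad\Delta=1-\beta^2\sigma^2,
\qquad\text{and}\qquad
B_0=M^{2\eps}\big[s(s-4M^2)\big]^{-1/2-\eps}.
\end{equation}
Put $T_w=2\eps T/\Delta$, $T_u=-\beta^2\sigma T_w$ and $B_1=sB_0/(2M^2)$. Then $T,T_u,T_w$ satisfy Eq.~(\ref{tri}) without its bubble terms, and $B_0,B_1$ satisfy Eq.~(\ref{bub}) without its tadpole terms. The derivation of Appendix~\ref{appDE} therefore applies to them. The quantities $f_2,f_3,f_4$ and $f_5,f_6$ built from these functions through Eq.~(\ref{dictionary}) obey the corresponding diagonal blocks of Eq.~(\ref{system}).

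These quantities span all cuts in the two sectors, by the following standard fact~\cite{AK}. Let $U=\prod_{i=1}^r(s-s_i)^{\gamma_i}$, where neither the $\gamma_i$ nor their sum are integers. Then the integral of $U$ times a rational function with finite poles only at the $s_i$ reduces by integration by parts to any $r-1$ of the integrals $\int U\,\dd s/(s-s_i)$. In sector $1235$ take $U=s\rho\,T$. The integrands $\rho T,\rho T_u,\rho T_w$ span the same space as $U/s$ and $U/(1\pm\beta\sigma)$. In sector $123$ take $U=s(s-2)\rho B_0$. The integrands $\rho B_0,\rho B_1$ span the same space as $U/s$ and $U/(s-2)$. Thus in every sector the maximal cuts obey a canonical DE, and all their Laurent coefficients lie in $\mathcal P$.

\paragraph{The uncut family.}
If any system containing $f_0$ had a canonical form, all Laurent coefficients of $f_0$ would lie in $\mathcal L$. Suppose that $c\,\omega_0+\sum_jc_j\,\dlog w_j=\dd F$ with $F\in K$. Taking residues gives $c_j=0$. Then $F$ has no poles, so it is constant and $c=0$. The independence theorem of Section~\ref{sTest} therefore still holds when $\omega_0$ is added to the alphabet. By Eqs.~(\ref{positive}) and (\ref{fzero}), $f_0^{(3)}$ is a constant plus a non-zero combination of words ending in $\omega_0$. It is not in $\mathcal L$, and we obtain the first part of result (ii):

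\medskip\noindent
\emph{All maximal cuts of the bubble-box family obey canonical DE and are polylogarithmic to all orders in $\eps$, but the family has no canonical form.}
\medskip

The constants in Eq.~(\ref{topcut}) include complete elliptic integrals, and one might try to save the criterion by counting such cuts as elliptic. It then ceases to be necessary. Fix $M_0$ with $\nu<M_0^2<1$ and compare the two closed systems of FI
\begin{equation}
\big(f_0(M),f_2(M),\ldots,f_{11}(M)\big)\qquad\text{and}\qquad\big(f_0(M_0),f_2(M),\ldots,f_{11}(M)\big).
\end{equation}
By Eq.~(\ref{topcut}) their maximal cuts agree member by member, in $d$ dimensions and including all constants. The first system has no canonical form and is not polylogarithmic in $M$. The second is canonical and polylogarithmic in $M$. Hence no condition on the values of the maximal cuts of a closed system is both necessary and sufficient for either property.

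\section{Discussion and Outlook}
\label{sDisc}

We have shown that a canonical DE among FI does not imply a solution in GPs, and that maximal cuts do not decide the existence of a canonical form. Since one-loop integrals are GPs~\cite{oneloop}, two loops is the lowest order at which the first phenomenon can occur. Both obstructions lie in the off-diagonal blocks of the DE. They are the holomorphic form $\omega_0$ and the pair of letters $(\ell,g)$, and the maximal cut discards both.

The test of Section~\ref{sTest} applies to any canonical system in one variable. For Eq.~(\ref{canonical}) it gives
\begin{equation}
\kappa\vec f=\eps^2\sum_{i<j}\{w_i,w_j\}\,[A_j,A_i]\,\vec f ,
\end{equation}
and every polylogarithmic coefficient must give zero for every bracket. It can be used to rule out an ansatz of GPs before one is attempted. We do not claim that passing the test is sufficient.

Our statements concern functions of the kinematic variable, and not their values at a given point. The line~(\ref{line}) is special, because the elliptic curve of the top sector is constant along it. The system~(\ref{system}) is closed, but it does not contain all MI of the family, since $f_0$ is left out. Whether a family whose \emph{complete} set of MI is canonical can fail to be polylogarithmic remains open.

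\appendix
\section{Derivation of the differential equations}
\label{appDE}

We write $\mu=M^2$ and denote $\partial/\partial s$ by a dot. We take $0<\eps<\frac12$, where all integrals below converge, and continue analytically at the end.

By Eq.~(\ref{dispersive}), the integrals without line 4 are averages of one-loop integrals with the propagators $s-k^2$, $D_3$ and $D_5$. With Feynman parameters $u$, $w$ and $1-u-w$, the second Symanzik polynomial is
\begin{equation}
\mathcal F(u,w)=u(u+\sigma)+w(1-\beta^2w),\qquad \mathcal F_0\equiv\mathcal F(1-w,w)=s(1-w)+\mu w^2 .
\end{equation}
On the triangle $u,w\ge0$, $u+w\le1$ and on its edges we define
\begin{align}
T&=\int\frac{\dd u\,\dd w}{\mathcal F^{1+\eps}}, &
T_u&=(1+\eps)\int\frac{u\,\dd u\,\dd w}{\mathcal F^{2+\eps}}, &
T_w&=(1+\eps)\int\frac{w\,\dd u\,\dd w}{\mathcal F^{2+\eps}},\nonumber\\
B_j&=\int_0^1\frac{w^j\,\dd w}{\mathcal F_0^{1+\eps}}, &
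C_u&=\int_0^1\frac{u\,\dd u}{\mathcal F(u,0)^{1+\eps}}, &
C_w&=\int_0^1\frac{w\,\dd w}{\mathcal F(0,w)^{1+\eps}} .
\end{align}
Let $t,t_u,t_w,b_j,c_u,c_w$ be their averages $\av{\cdot}$, and let $a_j=\av{s\dot B_j}$. The bubble with indices $(2,2)$ equals $2\,\dd\Pi/\dd k^2$. Rescaling $s$ shows that $m^2\partial_{m^2}$ acts on an average as $\av{Y}\mapsto\av{s\dot Y-\eps Y}$. The basis~(\ref{basis}) therefore reads
\begin{align}
f_2&=\eps^2M(t_u+b_0), & f_3&=\eps^2\beta M\,t_w, & f_4&=\eps^3\beta\,t, & f_5&=\eps^2Mb_0,\nonumber\\
f_6&=\eps^2\mu\,b_1, & f_7&=\eps^2\beta^2c_w, & f_8&=\eps\,\mu^{-\eps}\av{1}, & f_9&=2\eps\av{s^{-\eps}},\nonumber\\
f_{10}&=\eps^2c_u, & f_{11}&=\eps\av{\eps C_u-s\dot C_u}.
\label{dictionary}
\end{align}

\subsection{One-loop identities}

Apply the divergence theorem to $\mathcal F^{-1-\eps}$ times each of the vector fields $(u,w)$, $(\beta^2w,u)$ and $(0,w)$. They vanish at the origin, which therefore does not contribute. Adding the obvious relation for $\dot T$, we get
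\begin{align}
\sigma T_u+T_w&=2\eps T+B_0, &
T_u+\beta^2\sigma T_w&=\Omega\equiv\beta^2C_w+C_u+\mu B_1-B_0,\nonumber\\
\partial_\beta(\beta T)&=T_w+B_1, & \dot T&=-T_u .
\label{tri}
\end{align}
The bubbles satisfy
\begin{align}
\eps(2\mu B_1-sB_0)&=s^{-\eps}-\mu^{-\eps}, &
2\mu\dot B_1-s\dot B_0&=B_0-s^{-1-\eps},\nonumber\\
s(\dot B_1-2\dot B_0)&=(1+2\eps)B_0-2\eps B_1, &
\mu\,\partial_\mu B_j&=-(1+\eps)B_j-s\dot B_j .
\label{bub}
\end{align}
The first relation is the integral of $\partial_w\mathcal F_0^{-\eps}$, and the second is its derivative in $s$. The third follows from $s(2-w)=2\mathcal F_0-w\,\partial_w\mathcal F_0$, on multiplying by $(1-w)\mathcal F_0^{-2-\eps}$ and integrating by parts. The fourth expresses homogeneity. Finally, the rescalings $u\to\sigma u$ and $w\to w/\beta^2$ give
\begin{equation}
\sigma\dot C_u=-2\eps C_u-s^{-1-\eps},\qquad \partial_\mu(\beta^2C_w)=-\eps C_w-\mu^{-1-\eps}.
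\label{edge}
\end{equation}
The second of these is the row for $f_7$ in Eq.~(\ref{system}). The rows for $f_8,\ldots,f_{11}$ are immediate.

The only identity needed for the $s$ integration is
\begin{equation}
\av{(\sigma^2-1)\dot Y}=-\av{(\sigma-\eps s)Y}.
\label{sibp}
\end{equation}
We use it for $Y=B_0,T_u,T_w$. These are $O(1/s)$ at infinity, so there are no boundary terms.

\subsection{The sunset}

Average the third relation of Eq.~(\ref{bub}). Average also $s$ times the second, using Eq.~(\ref{sibp}) and then the first relation. With $\theta=(f_8-f_9)/\eps$, the results are
\begin{equation}
a_1-2a_0=(1+2\eps)b_0-2\eps b_1,\qquad 2\mu a_1-2a_0=b_0+2\eps\mu b_1+\theta .
\label{azero}
\end{equation}
Their difference is
\begin{equation}
(2\mu-1)\,a_1=\theta-2\eps b_0+2\eps(1+\mu)b_1 .
\label{aone}
\end{equation}
Homogeneity now gives
\begin{equation}
\partial_M(Mb_0)=-a_1-2\eps b_1,\qquad\partial_\mu(\mu b_1)=-a_1-\eps b_1 .
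\label{sunset}
\end{equation}
With Eq.~(\ref{aone}), these are the rows for $f_5$ and $f_6$.

\subsection{The bubble-triangle}

The average of the third relation of Eq.~(\ref{tri}) is the row for $f_4$. Differentiating the first two relations in $s$, we have
\begin{equation}
\sigma\dot T_u+\dot T_w=\dot B_0-(1+2\eps)T_u,\qquad \dot T_u+\beta^2\sigma\dot T_w=\dot\Omega-\beta^2T_w .
\end{equation}
The first minus $\sigma$ times the second has the left side $[\mu-\beta^2(\sigma^2-1)]\dot T_w$. Likewise, $\sigma$ times the first minus the second has the left side $(\sigma^2-1)\dot T_u+\mu\sigma\dot T_w$. We average both, apply Eq.~(\ref{sibp}), and eliminate $\sigma T_w$ and $\sigma T_u$ with Eq.~(\ref{tri}). This gives
\begin{align}
\mu\av{\dot T_w}&=-(1+3\eps)t_u+\eps\beta^2t_w+\av{\dot B_0-\sigma\dot\Omega+\eps\Omega},\nonumber\\
\mu\av{\sigma\dot T_w}&=-3\eps(2\eps t+b_0-t_w)-\eps t_u+\beta^2t_w+\av{\sigma\dot B_0-\dot\Omega}.
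\label{moments}
\end{align}
These determine the derivatives in $\beta$, because Eq.~(\ref{tri}) also implies
\begin{align}
\partial_\beta(\beta T_u)&=-\dot T_w-\dot B_1,\nonumber\\
\partial_\beta(\beta T_w)&=\sigma(\dot T_w+\dot B_1)+2\eps(T_w+B_1)+\partial_\beta(\beta B_0).
\label{betader}
\end{align}
The bubble terms that appear are evaluated with Eqs.~(\ref{bub}), (\ref{edge}) and (\ref{azero}):
\begin{align}
\av{\sigma\dot\Omega-\dot B_0-\mu\dot B_1}&=-\beta^2a_1+2\eps(b_0-b_1-c_u),\nonumber\\
\av{\sigma\dot B_0-\dot\Omega+\mu\sigma\dot B_1}&=\mu a_1-b_0+c',\qquad c'=(f_{11}-3f_{10})/\eps .
\end{align}
Now average $\mu$ times Eq.~(\ref{betader}) and insert Eq.~(\ref{moments}). Using $\mu\,\partial_\beta(\beta Y)=Y-\beta^2\partial_M(MY)$ and Eq.~(\ref{sunset}), we find
\begin{align}
\beta^2\,\partial_M\big[M(t_u+b_0)\big]&=\eps\big[\beta^2t_w-3(t_u+b_0)+3\mu b_1+\beta^2c_w+3c_u\big],\nonumber\\
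M\,\partial_\beta(\beta Mt_w)&=\eps(3+2\mu)t_w-\eps(t_u+b_0)-6\eps^2t+a_1+2\eps(b_1-b_0)+c' .
\end{align}
By Eq.~(\ref{aone}), $a_1+2\eps(b_1-b_0)=(\theta+6\eps\mu b_1-4\eps\mu b_0)/(2\mu-1)$. Since $\beta\,\dd\beta=-M\,\dd M$, these are the rows for $f_2$ and $f_3$.

As a check, set $M=\cos\phi$. We have $f_8^{(1)}-f_9^{(1)}=-\log2M^2$ and $f_{11}^{(1)}=\av{1/\sigma}_{\eps=0}=\pi/2$, so
\begin{equation}
\dd f_3^{(2)}=\Big[\frac\pi2-\frac{\log(1+\cos2\phi)}{\cos2\phi}\Big]\dd\phi .
\end{equation}
The integral over $0<\phi<\pi/2$ is zero, as it must be, since $f_3$ vanishes at both $\beta=0$ and $M=0$.

\subsection{The bubble-box}

Since $D_6/(s-k^2)=1-\sigma/(s-k^2)$, the second relation of Eq.~(\ref{tri}) gives
\begin{equation}
\beta^2F_{21201\bar1}=\beta^2\av{C_w-\sigma T_w}=t_u+b_0-\mu b_1-c_u .
\end{equation}
We insert this in Eq.~(\ref{endpoint}) and use
\begin{equation}
\dlog g=\frac{2\beta_0\,\dd x}{M\beta^2},\qquad\dlog h=\frac{2\beta_0\,\dd x}{\beta^2}.
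\end{equation}
The result is the row for $f_1$, which completes the derivation of Eq.~(\ref{system}).

\section{A scalar example in four dimensions}
\label{appFour}

Neither a numerator nor the expansion in $\eps$ is essential for the obstruction of Section~\ref{sTest}. Consider the same graph with different masses,
\begin{equation}
J=\int\frac{\dd^4k}{i\pi^2}\frac{\dd^4l}{i\pi^2}\,\frac1{D_1^2D_2\,(k+q_1)^2\,(k+q_2)^2\,[M^2-(k+q_3)^2]},
\end{equation}
with $(q_3-q_1)^2=(q_3-q_2)^2=M^2$. In this appendix $4m^2=1$, and the variable is $0<a<1$. Put
\begin{equation}
X^2=\frac{1+a^2}{4-2a},\qquad Y=a+X^2,\qquad\text{so that}\qquad Y^2=X^4+4X^2-1,\qquad 0<X<1 .
\label{curve2}
\end{equation}
The invariants are the following rational functions of $a$:
\begin{gather}
M^2=\frac{1+a^2}{4Y^2},\qquad q_1^2=-\frac{X^2}{1-X^2},\qquad q_2^2=\frac{X^2}{1+X^2},\qquad q_3^2=M^2+\frac{X^2}Y,\nonumber\\
C\equiv-(q_1-q_2)^2=\frac{1+a^2}{1-X^4}.
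\end{gather}

The bubble equals $\int_{-1}^1\dd v/[1-(1-v^2)k^2]$. With $u=Xv$, projective Feynman parameters for the box give
\begin{equation}
J=\int_{-1}^1\dd v\int_0^\infty\frac{\dd\alpha_1\,\dd\alpha_2\,\dd\alpha_3}{(Q+A\alpha_1+B\alpha_2+C\alpha_1\alpha_2)^2}
=\int_{-1}^1\dd v\int_0^\infty\dd\alpha_3\,\frac{\log\frac{CQ}{AB}}{CQ-AB},
\end{equation}
where
\begin{equation}
A=\frac{1-u^2}{1-X^2},\qquad B=\frac{1+u^2}{1+X^2},\qquad Q=1-v^2+\frac{a+u^2}{Y}\,\alpha_3+M^2\alpha_3^2 .
\end{equation}
Substituting $z=a+u^2+(1+a^2)\alpha_3/(2Y)$, we obtain the convergent integral
\begin{equation}
J=\frac{Y}{XC}\,\Phi,\qquad
\Phi=2\int_{-X}^X\dd u\int_{a+u^2}^\infty\frac{\dd z}{z^2-4u^2}\,\log\Big(1+\frac{z^2-4u^2}{1-u^4}\Big).
\end{equation}

Only the boundary of the domain depends on $a$. Let $r_\pm=1\pm\sqrt{1-a}$. On the parabola $z=a+u^2$ we have $z^2-4u^2=(u^2-r_+^2)(u^2-r_-^2)$. The argument of the logarithm there is $H(u)=(4-2a)(X^2-u^2)/(1-u^4)$, and $H(r_\pm)=1$. Differentiating and taking partial fractions gives
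\begin{equation}
\dd\Phi=V\,\dlog X+\sum_\pm W_\pm\,\dlog r_\pm,\qquad W_\pm=\int_{-X}^X\frac{\log H(u)}{u-r_\pm}\,\dd u .
\end{equation}
The term $V$ comes from the edges $u=\pm X$. With $\gamma=(2X-Y)/(2X+Y)$ and $\zeta=(z-2X)/(z+2X)$, it is
\begin{equation}
V=\int_{-\gamma}^1\frac{\dd\zeta}\zeta\log\frac{(1+\gamma\zeta)(1+\zeta/\gamma)}{(1-\zeta)^2}
=2\,\mathrm{Li}_2(\gamma)+\tfrac12\log^2\gamma+\tfrac23\pi^2 .
\end{equation}
To differentiate $W_\pm$, we split $\log H$ into logarithms of its factors, moving the contour slightly off the removable pole at $r_-$, and apply Eq.~(\ref{goncharov}). The terms proportional to $\int\dd u/(u-r_\pm)$ sum to $\dlog H(r_\pm)=0$. What remains is
\begin{align}
\dd V&=\log\frac{1-X^4}{4Y^2}\;\dlog\gamma,\nonumber\\
\dd W_\pm&=\log(4C)\;\dlog\frac{X-r_\pm}{X+r_\pm}+\sum_{e^4=1}\log\Big(1-\frac Xe\Big)\,\dlog\frac{e-r_\pm}{e+r_\pm}.
\end{align}
Thus $\Phi$ is an iterated integral of $\dlog$ forms of weight three.

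By Eq.~(\ref{rational}), $\{\frac{e-r}{e+r},r\}=0$ and $\{\frac{X-r}{X+r},r\}=\{\frac{X-r}{X+r},X\}$. Moreover $\prod_\pm\frac{X-r_\pm}{X+r_\pm}=-\gamma$. Therefore
\begin{equation}
\kappa\,\Phi=\Big[\log\frac{1-X^4}{4Y^2}+\log(4C)\Big]\{\gamma,X\}=\log\frac{M^2}{m^2}\;\{\gamma,X\},
\end{equation}
and the ratio $M^2/m^2$ is not constant.

The pair $(X,\gamma)$ satisfies conditions (a) and (b) on the curve~(\ref{curve2}). At $X=0,\infty$ we have $\gamma=-1$, and at the zeros and poles of $\gamma$ we have $X^4=1$. For $\Gamma$ take $Y=iy$, with $(X,y)$ on the real convex oval $y^2+4X^2+X^4=1$. There $|X|<1$ and $|\gamma|=1$, and $\arg\gamma=-2\arg(2X+iy)$ is strictly monotonic. Hence $\kappa\Phi\neq0$ for a suitable bracket, and $J$ lies in $\mathcal L$ but not in $\mathcal P$.

\begin{thebibliography}{99}
\bibitem{DE} A.~V.~Kotikov, Phys. Lett. B 254 (1991) 158; E.~Remiddi, Nuovo Cim. A 110 (1997) 1435; T.~Gehrmann and E.~Remiddi, Nucl. Phys. B 580 (2000) 485.
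\bibitem{IBP} K.~G.~Chetyrkin and F.~V.~Tkachov, Nucl. Phys. B 192 (1981) 159.
\bibitem{Henn} J.~M.~Henn, \emph{Multiloop integrals in dimensional regularization made simple}, arXiv:1304.1806.
\bibitem{Goncharov} A.~B.~Goncharov, \emph{Multiple polylogarithms and mixed Tate motives}, arXiv:math/0103059.
\bibitem{Primo} A.~Primo and L.~Tancredi, \emph{On the maximal cut of Feynman integrals and the solution of their differential equations}, arXiv:1610.08397.
\bibitem{FP} H.~Frellesvig and C.~G.~Papadopoulos, \emph{Cuts of Feynman Integrals in Baikov representation}, JHEP 04 (2017) 083, arXiv:1701.07356.
\bibitem{Baikov} P.~A.~Baikov, Nucl. Instrum. Meth. A 389 (1997) 347.
\bibitem{cuts} J.~Bosma, M.~S{\o}gaard and Y.~Zhang, arXiv:1704.04255; M.~Harley, F.~Moriello and R.~M.~Schabinger, arXiv:1705.03478; P.~Mastrolia and S.~Mizera, arXiv:1810.03818.
\bibitem{epsform} L.~G\"orges, C.~Nega, L.~Tancredi and F.~J.~Wagner, arXiv:2305.14090; I.~Bree et al., arXiv:2506.09124 and arXiv:2511.15381.
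\bibitem{oneloop} P.~Mork, \emph{Recursive construction of scalar one-loop integrals in dimensional regularisation}, arXiv:2607.16416; see also D.~Rudenko, \emph{On the Goncharov depth conjecture and a formula for volumes of orthoschemes}, arXiv:2012.05599.
\bibitem{HMS} M.~Heller, A.~von Manteuffel and R.~M.~Schabinger, arXiv:1907.00491.
\bibitem{DST} C.~Duhr, V.~A.~Smirnov and L.~Tancredi, \emph{Analytic results for two-loop planar master integrals for Bhabha scattering}, arXiv:2108.03828.
\bibitem{BD} F.~Brown and C.~Duhr, \emph{A double integral of dlog forms which is not polylogarithmic}, arXiv:2006.09413.
\bibitem{SAGEX} S.~Abreu, R.~Britto and C.~Duhr, \emph{The SAGEX Review on Scattering Amplitudes, Chapter 3: Mathematical structures in Feynman integrals}, arXiv:2203.13014.
\bibitem{MS} A.~McCune and M.~D.~Schwartz, \emph{Elliptic master integrals and the one-loop cosmological wavefunction}, arXiv:2610.38725.
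\bibitem{merge} M.~Hidding and F.~Moriello, \emph{All orders structure and efficient computation of linearly reducible elliptic Feynman integrals}, arXiv:1712.04441; C.~G.~Papadopoulos and C.~Wever, arXiv:1910.06275.
\bibitem{DDMS} M.~Deneufch\^atel, G.~H.~E.~Duchamp, V.~Hoang Ngoc Minh and A.~I.~Solomon, \emph{Independence of hyperlogarithms over function fields via algebraic combinatorics}, arXiv:1101.4497.
\bibitem{Panzer} E.~Panzer, \emph{Feynman integrals and hyperlogarithms}, arXiv:1506.07243, chapter 3.
\bibitem{Bloch} S.~Bloch, \emph{Higher regulators, algebraic $K$-theory, and zeta functions of elliptic curves}, CRM Monograph Series 11, AMS (2000).
\bibitem{Mahler} C.~Deninger, J. Amer. Math. Soc. 10 (1997) 259; F.~Rodriguez Villegas, \emph{Modular Mahler measures I}, in \emph{Topics in Number Theory}, Kluwer (1999).
\bibitem{AK} K.~Aomoto and M.~Kita, \emph{Theory of Hypergeometric Functions}, Springer (2011), chapter 2.
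\end{thebibliography}

\end{document}
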